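\documentclass[12pt]{amsart}
\usepackage{geometry, amssymb}
\title{Finite group extensions of a given shift of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. Let $\Sigma$ be a mixing shift of finite type of positive entropy. A $G$-extension of $\Sigma$ is the dynamical analogue of a Galois covering: every periodic orbit of $\Sigma$ has a Frobenius class in $G$, and every representation of $G$ has an Artin $L$-function. An extension is given by a matrix over $\Z G$ with nonnegative coefficients. Its $L$-functions, its dimension module and its $K$-theoretic invariants depend only on the strong shift equivalence class of this matrix over $\Z G$. We determine which classes occur for the mixing extensions of $\Sigma$. For every $G$ and every $\Sigma$ three evident necessary conditions are sufficient, and the Frobenius classes of finitely many orbits can be prescribed as well (theorem \ref{main1}). Letting $\Sigma$ vary (theorem \ref{main2}), we answer for all finite groups the questions of M. Boyle and S. Schmieding \cite{BS1} on realising nilpotent summands and shift equivalence classes by $G$-primitive matrices, and we decide which conjugate trace series of matrices over $\Z G$ are so realised.

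For trivial $G$, realisation problems of this kind were posed by M. Boyle and D. Handelman \cite{BH1}, \cite{BH2}, and the possible zeta functions were found by K. H. Kim, N. Ormes and F. Roush \cite{KOR}. For nontrivial $G$ the closest earlier results are the constructions in \cite{BS1} (see also K. H. Kim and F. Roush \cite{KR1} for groups of prime order). Prescribing $\Sigma$ is a requirement of a different kind, because $\Sigma$ is not determined up to conjugacy by its algebraic invariants \cite{KR2}. When $G$ is not abelian there is no determinant with values in $\Z G$. In its place we use a logarithm with values in conjugacy classes. It is modelled on the $p$-adic logarithm of R. Oliver \cite{Oliver} and M. Taylor \cite{Taylor}, but we study it on integral power series which converge on a complex disc.

\subsection{The set up}
Put $R=\Z G$. For elements of $\RR G[[t]]$, and for matrices of these, $x\geq y$ means that the coefficient of every $gt^k$ in $x-y$ is nonnegative. Let $\eps$ be the augmentation and let $u=|G|^{-1}\sum_{g} g$. Let $x\mapsto [x]$ be the linear map $\RR G\to \RR[Conj(G)]$ which takes an element of $G$ to its conjugacy class. Define linear maps $\psi^k$ on $\RR[Conj(G)]$ by $\psi^k[g]=[g^k]$. For a square matrix $X$ put $\tau(X)=[\sum_i X_{ii}]$. Then $\tau(XY)=\tau(YX)$. We write $e_{ij}$ for the matrix units and $E_m$ for the group generated by the elementary $m\times m$ matrices.

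\emph{Strong shift equivalence} over $R$ is the equivalence relation on square matrices generated by relating $XY$ to $YX$, for rectangular matrices $X$ and $Y$ over $R$.

A square matrix $B\geq 0$ over $R$ is the adjacency matrix of a directed graph whose edges are labelled by elements of $G$. Let $(\Sigma_{\eps(B)},\sigma)$ be the edge shift of this graph, and let $\alpha(x)$ be the label of the edge $x_0$. The $G$-extension defined by $B$ is the skew product $(x,g)\mapsto(\sigma x,g\alpha(x))$, and $\Sigma_{\eps(B)}$ is its \emph{base}. The \emph{Frobenius class} of an orbit of least period $n$ is the class of $\alpha(x)\alpha(\sigma x)\cdots\alpha(\sigma^{n-1}x)$. The $L$-function of a representation $\rho$ is $\det(I-t\rho(B))^{-1}$. The matrix $B$ is \emph{$G$-primitive} if for some $k$ every $g\in G$ has a positive coefficient in every entry of $B^k$. Every $G$-extension of a shift of finite type comes from a matrix, and the mixing ones are those which come from $G$-primitive matrices. We refer to \cite{BS1} and \cite{LM} for this background.

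\subsection{Polynomial matrices}
For square matrices over $R[t]$ we write $M\sim M'$ if $M'\oplus I=U(M\oplus I)V$ for identity matrices of suitable sizes and some $U,V\in E_m(R[t])$.

\begin{theorem}[Boyle and Schmieding \cite{BS2}] \label{BS}
Square matrices $A$ and $B$ over $R$ are strong shift equivalent over $R$ if and only if $I-tA\sim I-tB$.
\end{theorem}

Let $P$ be a square matrix over $tR[t]$. Write each entry $P_{ij}$ as a sum of monomials $\pm gt^k$ without cancellation, and replace each monomial by a path of $k$ edges from $i$ to $j$, through new vertices, with labels $\pm g,1,\ldots,1$. This gives a matrix $P^\sharp$ over $R$. Eliminating the new vertices shows that $I-tP^\sharp\sim I-P$, by elementary matrices which are congruent to $I$ modulo $t$.

By a \emph{graph} we mean a square matrix $Q\geq 0$ over $t\Z[t]$, each monomial $t^k$ being an edge of length $k$. Its shift $\Sigma_Q$ is the edge shift of $Q^\sharp$. A point of $\Sigma_Q$ is a tiling of $\Z$ by edges which form a path. We use three standard moves (compare M. Boyle and J. Wagoner \cite{BW}).

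\medskip
\noindent M1. Let $e$ be an edge from $i$ to $j$, with $i\neq j$. Replace $e$ by the edges $ee'$, where $e'$ runs over the edges starting at $j$.

\noindent M2. Let $e$ be an edge from $j$ to $i$, with $i\neq j$. Replace $e$ by the edges $e'e$, where $e'$ runs over the edges ending at $j$.

\noindent M3. Choose some of the edges starting at a vertex $v$ and let them start at a new vertex $v'$ instead. Then give every edge which ends at $v$ a second copy which ends at $v'$.
\medskip

\noindent We also allow vertices with no incoming edge, or no outgoing edge, to be discarded. In M1 and M2 we say that $j$ is \emph{bypassed}.

Each move gives a conjugacy of shifts. For M1 and M2 one merges every tile $e$ with its neighbour, which is not $e$ because $i\neq j$. For M3 one records on every tile ending at $v$ whether the next tile is a chosen edge. The conjugacies for M1 and M2 fix all loops, preserve the visits of a path to every vertex other than $j$, and create no new visits to $j$. No move changes the class of $I-Q$ under $\sim$. Indeed M1 is a row operation and M2 is a column operation. To undo M3, add row $v'$ to row $v$, subtract column $v$ from column $v'$, and then clear row $v'$.

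\subsection{A lemma on presentations}
The following lemma goes back to Fitting. We need the sizes of the matrices, so we include the proof.

\begin{lemma} \label{fitting}
Let $M_1$ and $M_2$ be square matrices over $\Z[t]$, of sizes $m_1$ and $m_2$, which are congruent to $I$ modulo $t$ and have isomorphic cokernels. Then
\[
I_{m_1}\oplus M_2=U(M_1\oplus I_{m_2})V
\]
for some $U,V\in SL_{m_1+m_2}(\Z[t])$. In particular $\det M_1=\det M_2$.
\end{lemma}

\noindent{\bf Proof:} Let $\pi_i$ be the surjection from $\Z[t]^{m_i}$ to the common cokernel. Each $\pi_i$ factors through the other. Hence both $(\pi_1,0)$ and $(0,\pi_2)$ differ from $(\pi_1,\pi_2)$ by a block unitriangular automorphism, and $(\pi_1,0)=(0,\pi_2)U$ with $\det U=1$. The columns of $U(M_1\oplus I)$ and those of $I\oplus M_2$ are two bases of the kernel of $(0,\pi_2)$. So they differ by an invertible matrix $V$. Putting $t=0$ shows that $\det V=1$. \qed

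\medskip
Since $SK_1(\Z[t])=0$, the matrices $U$ and $V$ are stably elementary.

\section{Logarithm and integral logarithm}

\subsection{The logarithm}
Fix a real number $r$ with $0<r<1$. For $x=\sum x_{g,k}\,gt^k$ in $\RR G[[t]]$ put
\[
\|x\|=\sum_{g,k}|x_{g,k}|\,r^k\in[0,\infty].
\]
The norm on $\RR[Conj(G)][[t]]$ is defined in the same way. The norm of a matrix is the largest sum of the norms of the entries in a row. The series of finite norm form a Banach algebra $\cB$, and we put $\cA=\cB\cap R[[t]]$. The ring $R[t]$ is dense in $\cA$. If a matrix over $\cA$ is congruent to $I$ modulo $t$ and is invertible over $\cB$, then it is invertible over $\cA$.

\begin{definition}
For $X\in I+tM_m(\RR G[[t]])$ put
\[
\ell(X)=-\tau(\log X)=\sum_{j\geq 1}\frac{\tau((I-X)^j)}{j}\in t\,\RR[Conj(G)][[t]].
\]
\end{definition}

The derivative of $\ell(X)$ with respect to $t$ is $-\tau(X^{-1}\frac{dX}{dt})$. Hence
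\[
\ell(XY)=\ell(X)+\ell(Y).
\]
The map $\ell$ is invariant under conjugation and under stabilisation, and it vanishes on unitriangular matrices. Moreover $\eps(\ell(X))=-\log\det\eps(X)$. We identify a series $w$ with the matrix $w\oplus I$. We choose a representative of each conjugacy class, and let $\iota:\RR[Conj(G)]\to\RR G$ be the resulting linear map.

Let $m\geq 2$. Let $\mathcal{S}$ be the finite set consisting of the matrices $ge_{ij}$ and
\[
(I+he_{ji})\,ge_{ij}\,(I-he_{ji})=ge_{ij}+hg\,e_{jj}-gh\,e_{ii}-hgh\,e_{ji},
\]
where $g,h\in G$ and $i\neq j$. This set spans the kernel of $\tau:M_m(R)\to\Z[Conj(G)]$. We call a matrix \emph{special} if it is a finite product of matrices $I+yS$ with $S\in\mathcal{S}$ and $y\in t\Z[[t]]$. Each $I+yS$ is conjugate under $E_m(R)$ to an elementary matrix. So a special matrix $E$ satisfies $\ell(E)=0$, and it lies in $E_m(\cA)$ if all the series $y$ have finite norm.

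\begin{lemma} \label{newton}
There is a constant $c_0$, depending only on $m$ and $G$, with the following property. Let $k\geq 1$ and $X\in I+t^kM_m(R[[t]])$. Then there is a special matrix $E$, lying in $E_m(\cA)$ if $\|X\|$ is finite, such that \\
1) $XE\equiv I-\iota(\ell(X))e_{11} \pmod{t^{2k}}$. \\
2) If $\|X-I\|\leq \frac12$, then $\|XE-I\|\leq\|\ell(X)\|+c_0\|X-I\|^2$.
\end{lemma}

\noindent{\bf Proof:} Put $Y=X-I$. Since $\mathcal{S}$ spans the kernel of $\tau$, we can write
\[
Y=\iota(\tau(Y))e_{11}+\sum_{S\in\mathcal{S}}y_SS,
\]
where each $y_S\in t^k\Z[[t]]$ is a fixed integral linear combination of the coordinates of $Y$. Put $E=\prod_S(I-y_SS)$. Then $XE$ is $I+\iota(\tau(Y))e_{11}$ plus a bounded number of terms of degree at least two in $Y$ and the $y_S$. Also $\ell(X)+\tau(Y)=\sum_{j\geq2}\tau((-Y)^j)/j$. Both assertions follow. \qed

\begin{lemma} \label{witt}
Let $X\in I+tM_m(R[[t]])$ satisfy $\ell(X)\equiv0\pmod{t^n}$. Then $XE\equiv I\pmod{t^n}$ for a special matrix $E$, which lies in $E_m(\cA)$ if $\|X\|$ is finite. The coefficient of $t^n$ in $\ell(X)$ lies in $\Z[Conj(G)]$.
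\end{lemma}

\noindent{\bf Proof:} Apply part 1) of lemma \ref{newton} repeatedly. If $XE\equiv I+t^nY\pmod{t^{n+1}}$ with $Y\in M_m(R)$, then the coefficient in question is $-\tau(Y)$. \qed

\subsection{The integral logarithm}

\begin{definition}
For a square matrix $A$ over $R$ and $n\geq1$ put
\[
L_n(A)=\frac1n\sum_{d\mid n}\mu(n/d)\,\psi^{n/d}(\tau(A^d)),
\]
where $\mu$ is the M\"obius function.
\end{definition}

By M\"obius inversion this is equivalent to
\begin{equation} \label{ghost}
\tau(A^n)=\sum_{d\mid n}d\,\psi^{n/d}(L_d(A)).
\end{equation}

\begin{lemma} \label{integral}
The element $L_n(A)$ lies in $\Z[Conj(G)]$. If $A\geq0$, it is the sum of the Frobenius classes of the orbits of least period $n$ in the base.
\end{lemma}

\noindent{\bf Proof:} Suppose that $L_d(A)=\sum_c l_{d,c}\,c$ is integral for $d<n$, and put
\[
q=\prod_{d<n}\prod_c(1-\iota(c)t^d)^{l_{d,c}}.
\]
By (\ref{ghost}) we have $\ell((I-tA)q^{-1})\equiv L_n(A)t^n\pmod{t^{n+1}}$. So $L_n(A)$ is integral by lemma \ref{witt}. If $A\geq0$, then $\tau(A^n)$ is the sum of the classes of the labels of the closed paths of length $n$. Grouping these paths by orbits shows that the sums of Frobenius classes satisfy (\ref{ghost}), which determines them. \qed

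\subsection{Kernel and image of the logarithm}
The next lemma is the usual way of producing integral series from real ones (compare D. Harbater \cite{Harbater}).

\begin{lemma} \label{round}
Let $X\in I+t^kM_m(\RR G[[t]])$, with $k\geq1$. Then there is a matrix $W\equiv I\pmod{t^k}$ such that $WX$ has entries in $R[[t]]$ and
\[
\|W-I\|\leq m|G|\,r^k/(1-r).
\]
If $X$ has entries in $R[[t]]$ we may take $W=I$.
\end{lemma}

\noindent{\bf Proof:} The coefficient of $t^n$ in $WX$ is the coefficient of $t^n$ in $W$ plus an expression in earlier coefficients. So all real coefficients of $W-I$ can be chosen successively in $[0,1)$. \qed

\begin{theorem} \label{logthm}
Let $m\geq2$ and $X\in I+tM_m(R[[t]])$. \\
1) If $X\in GL_m(\cA)$ and $\ell(X)=0$, then there are matrices $E\in E_m(R[t])$ for which $\|XE-I\|$ is arbitrarily small. \\
2) If $\ell(X)\equiv0\pmod{t^N}$ and $\|\ell(X)\|\leq\frac18$, then there is $w\in1+t^N\cA$ with $\ell(w)=\ell(X)$ and $\|w-1\|\leq2\|\ell(X)\|$.
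\end{theorem}

\noindent{\bf Proof:} 1) Let $\eta>0$ be so small that $(4m+6)\eta\leq\frac12$ and $c_0(4m+6)^2\eta\leq1$. Choose $k$ with $m|G|r^k/(1-r)\leq\eta$. Since $R[t]$ is dense in $\cA$, it is enough to find $E\in E_m(\cA)$ with $\|XE-I\|\leq(2m+1)\eta$. By lemma \ref{witt} we may assume that $X\equiv I\pmod{t^k}$.

The matrices $X(st)$, for $0\leq s\leq1$, form a continuous path in $GL_m(\cB)$ on which $\ell$ vanishes. Choose points $X_0=I,X_1,\ldots,X_J=X$ on it with $\|X_{j+1}X_j^{-1}-I\|\leq\eta$. Lemma \ref{round} gives matrices $W_j$ with $\|W_j-I\|\leq\eta$ and $W_0=W_J=I$ such that $Z_j=W_jX_j$ lies in $GL_m(\cA)$. Then
\[
\|Z_{j+1}Z_j^{-1}-I\|\leq\frac{(1+\eta)^2}{1-\eta}-1\leq4\eta,
\qquad
\|\ell(Z_j)\|=\|\ell(W_j)\|\leq2m\eta.
\]
We show by induction on $j$ that $\|Z_jE-I\|\leq(2m+1)\eta$ for some special $E\in E_m(\cA)$. This is clear for $j=0$. If it holds for $j$, then
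\[
\|Z_{j+1}E-I\|\leq4\eta+(1+4\eta)(2m+1)\eta\leq(4m+6)\eta.
\]
By lemma \ref{newton} there is a special $E'\in E_m(\cA)$ with
\[
\|Z_{j+1}EE'-I\|\leq2m\eta+c_0(4m+6)^2\eta^2\leq(2m+1)\eta.
\]
Since $Z_J=X$, this proves 1).

2) Put $z=\ell(X)$. The equation $\ell(1-\iota(y))=z$ says that $y$ is a fixed point of the map
\[
y\mapsto z-\sum_{j\geq2}[\iota(y)^j]/j.
\]
This map is a contraction of the ball $\|y\|\leq2\|z\|$ in $t^N\RR[Conj(G)][[t]]$. So it has a fixed point $y=\sum y_nt^n$ there. Put $w=1-\iota(y)$. It remains to see that each $y_n$ is integral. Suppose that this holds in degrees below $n$, and let $w'$ be the part of $w$ of degree below $n$. Then
\[
\ell(Xw'^{-1})=\ell(ww'^{-1})\equiv y_nt^n\pmod{t^{n+1}},
\]
and $y_n$ is integral by lemma \ref{witt}. \qed

\section{The positive side}

\subsection{A presentation of the base}
We look for a graph in which the short orbits can be labelled freely and almost all long orbits pass through one vertex. The removal of loops in step 1 below is a finite version of the loops lemma of M. Boyle, J. Buzzi and R. G\'omez \cite{BBG}.

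\begin{proposition} \label{base}
Let $C$ be a primitive integral matrix of spectral radius $\lambda>1$. There are constants $c_1$ and $\nu$, with $1<\nu<\lambda$, with the following property. For every $N\geq2$ there is a series $F\in t^N\Z[[t]]$ such that, for every $T$, some sequence of moves takes the graph $tC$ to a graph $Q$ with a vertex $0$ satisfying \\
B1. Every orbit of least period less than $N$ is a loop at a vertex other than $0$. \\
B2. For $k\geq N$, at most $c_1\nu^k$ fixed points of $\sigma^k$ have an orbit which avoids $0$. \\
B3. The series $F$ counts by length the paths from $0$ to $0$ which do not visit $0$ in between, and $Q_{00}\equiv F\pmod{t^T}$. \\
B4. The entries $Q_{0i}$ and $Q_{i0}$ are nonzero for all $i\neq0$.
\end{proposition}

\noindent{\bf Proof:} We call the vertices of $C$ old, and we name one of them $0$. Deleting $0$ gives a matrix $C'$ of spectral radius less than $\lambda$. Choose $\nu<\lambda$ larger than this radius and larger than $\sqrt\lambda$. After each move we discard vertices as long as this is possible. The graph is then strongly connected, because its shift is mixing.

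\medskip
\noindent{\bf Step 1.} We treat the old vertices $v$ one after another, beginning with $0$. Suppose that some closed path of length less than $N$ passes through $v$, and take a shortest one. It visits $v$ only once. Applying M1 repeatedly to its first edge turns it into a loop $e$ at $v$. Now apply M3 at $v$, with $e$ as the only chosen edge. The orbit of $e$ becomes a loop at the new vertex $v'$. All other orbits which passed through $v$ still do so, and no orbit acquires a visit to an old vertex. So after finitely many repetitions no orbit of period less than $N$ passes through $v$. We then go on to the next old vertex which has not been discarded.

At the end every orbit of period less than $N$ visits new vertices only. The edges starting at a new vertex $v'$ are copies of its loop. They end at $v'$, at $v$, or at vertices split from $v$ later. Hence the only orbits which visit new vertices only are these loops. This gives B1.

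The vertex $0$ is never bypassed, since the closed paths used after the treatment of $0$ avoid $0$. So an orbit avoids $0$ at the end if and only if it is an orbit of $C'$ or its period is less than $N$. In particular $0$ is never discarded. A divisor of $k\geq N$ which is less than $N$ is at most $k/2$. Hence the number of points in B2 is at most
\[
\tr(C'^k)+\sum_{d\leq k/2}\tr(C^d)\leq c_1\nu^k,
\]
where $c_1$ depends only on $C$ and $\nu$. Let $F$ be the series which counts the first returns to $0$ in the graph now obtained. It is divisible by $t^N$.

\medskip
\noindent{\bf Step 2.} Apply M1 to the edges of length less than $T$ which go from $0$ to another vertex, until none is left. This terminates, since each edge is replaced by finitely many longer ones. Every first return to $0$ of length less than $T$ is now a loop.

\medskip
\noindent{\bf Step 3.} For each vertex $i\neq0$ in turn, take a path from $0$ to $i$ with as few edges as possible and apply M2 repeatedly to its last edge. This produces an edge from $0$ to $i$. Apart from discarding vertices it changes only column $i$. Then for each $i\neq0$ use M1 in the same way to produce an edge from $i$ to $0$. This changes only row $i$. We obtain B4 without changing $Q_{00}$.

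Steps 2 and 3 use only M1 and M2 and never bypass $0$. So they preserve B1, B2 and the series $F$. \qed

\begin{remark} \label{growth}
Let $Q^\circ$ be the matrix obtained from $Q$ by deleting $0$. By B2 the spectral radius of $(Q^\circ)^\sharp$ is at most $\nu$. Hence $(I-Q^\circ)^{-1}$ and $F=\sum F_kt^k$ converge for $|t|<1/\nu$. A closed path of length less than $2N$ visits $0$ at most once. Hence
\[
kF_k\geq\tr(C^k)-c_1\nu^k\qquad\text{for } N\leq k<2N.
\]
\end{remark}

\subsection{Absorbing small errors}
For $N\geq2$ put
\[
a_N=\Big(\sum_{g\in G}g\Big)\sum_{k=N}^{2N-1}\lceil r^{-k}\rceil\,t^k .
\]

\begin{proposition} \label{absorb}
Let $P\geq0$ be a matrix over $tR[t]$, indexed by $0,1,\ldots,n$. Assume that $P_{00}\geq4a_N$ and that $P_{0i}$ and $P_{i0}$ are nonzero for all $i$. Then there is $\eta>0$ with the following property. Let $\Delta$ be a matrix over $t^NR[t]$ with $\|\Delta_{00}\|\leq1$ and with $\|\Delta_{ij}\|\leq\eta$ for $(i,j)\neq(0,0)$. Then
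\[
I-P-\Delta\sim I-tB
\]
for a $G$-primitive matrix $B$. If $\eps(\Delta)=0$, then the base of $B$ is conjugate to $\Sigma_{\eps(P)}$, in such a way that the loops of $P$ at the vertices other than $0$ keep their Frobenius classes.
\end{proposition}

\noindent{\bf Proof:} Write $a=a_N$. Let $K$ be the degree of $P$ and put $\eta=r^{N+2K}$. Given $\Delta$, choose $J\geq1$ such that $JN$ is at least the degree of $\Delta$. Put $h_0=a+a^2+\cdots+a^J$ and $h=1+h_0$.

An integer $k$ with $N\leq k\leq JN$ is a sum of at most $J$ integers from the interval $[N,2N)$. So for these $k$ the coefficient of every $gt^k$ in $h_0$ is at least $r^{-k}$. Hence
\begin{equation} \label{pos1}
\Delta_{00}+h_0\geq0.
\end{equation}
Let $x,y\geq0$ be nonzero elements of $R[t]$ of degree at most $K$. For $N+2K\leq k\leq JN$ the coefficient of every $gt^k$ in $xh_0y$ is at least $r^{2K-k}$. For $(i,j)\neq(0,0)$ the coefficient of $gt^k$ in $\Delta_{ij}$ has absolute value at most $r^{N+2K-k}$. Being an integer, it vanishes for $k<N+2K$. Hence
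\begin{equation} \label{pos2}
\Delta_{ij}+xh_0y\geq0\qquad\text{for }(i,j)\neq(0,0).
\end{equation}

We add a new index $*$. With rows indexed by $*,0,i$ and columns by $*,0,j$, where $1\leq i,j\leq n$, put
\[
\widehat P=
\begin{pmatrix}
2a & 2a & P_{0j}\\
P_{00}-2a+\Delta_{00} & P_{00}-2a+\Delta_{00} & \Delta_{0j}\\
P_{i0}+\Delta_{i0} & P_{i0}+\Delta_{i0} & P_{ij}+\Delta_{ij}
\end{pmatrix}.
\]
The operations which undo M3 show that $I-\widehat P\sim I-P-\Delta$. In $I-\widehat P$, add $ah$ times row $*$ to row $0$, and add $P_{i0}h$ times row $*$ to row $i$ for each $i\geq1$. Call the result $I-P'$. Row $*$ is unchanged. Using $h(a-1)=a^{J+1}-1$ we find
\begin{align*}
P'_{0*}&=(P_{00}-4a)+(\Delta_{00}+a+a^2h)+a^{J+2},\\
P'_{00}&=(P_{00}-4a)+\Delta_{00}+2(a+a^2h),\\
P'_{0j}&=\Delta_{0j}+ahP_{0j},\\
P'_{i*}&=(\Delta_{i0}+P_{i0}ah)+P_{i0}a^{J+1},\\
P'_{i0}&=P_{i0}+\Delta_{i0}+2P_{i0}ah,\\
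P'_{ij}&=P_{ij}+(\Delta_{ij}+P_{i0}hP_{0j}).
\end{align*}
Each of $h$, $ah$ and $a+a^2h$ is at least $h_0$. So $P'\geq0$ by (\ref{pos1}) and (\ref{pos2}). Moreover, all entries in row $*$ and in column $*$ are nonzero. At $*$ there are loops of lengths $N$ and $N+1$ with every label. Hence $B=P'^\sharp$ is $G$-primitive.

Now let $\eps(\Delta)=0$. Then $\eps(\widehat P)$ is obtained from $\eps(P)$ by M3 at the vertex $0$. Put $b_0=a$, and $b_i=P_{i0}$ for $i\geq1$. For each $i\geq0$, and for $s=0,1,\ldots,J$ in turn, apply M1 to a set of edges from $i$ to $*$ counted by $\eps(b_ia^s)$. Such a set exists for $s=0$. Each stage creates edges from $i$ to $*$ counted by $2\eps(b_ia^{s+1})$, so the next stage is possible. The resulting graph is $\eps(P')$. These moves fix the loops at a vertex $i\geq1$. Since $P'_{ii}\geq P_{ii}$, those loops keep their labels. \qed

\section{The main result}

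\subsection{Statement of the theorems}

\begin{theorem} \label{main1}
Let $C$ be a primitive integral matrix of spectral radius $\lambda>1$, and let $A$ be a square matrix over $\Z G$. Then $A$ is strong shift equivalent over $\Z G$ to a $G$-primitive matrix whose base is conjugate to $\Sigma_C$ if and only if \\
C1. The cokernels of $I-t\eps(A)$ and $I-tC$ are isomorphic $\Z[t]$-modules. \\
C2. For every nontrivial irreducible complex representation $\rho$ of $G$, the spectral radius of $\rho(A)$ is less than $\lambda$. \\
C3. For every $n\geq1$, all coefficients of $L_n(A)$ are nonnegative.

Suppose that these conditions hold. Let conjugacy classes be assigned to finitely many periodic orbits of $\Sigma_C$, so that for each $n$ the sum of the classes assigned to orbits of least period $n$ is at most $L_n(A)$. Then the extension can be chosen to have these Frobenius classes.
\end{theorem}

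Condition C1 says that $\eps(A)$ and $C$ are shift equivalent over $\Z$.

\begin{theorem} \label{main2}
Let $A$ be a square matrix over $\Z G$ such that $\eps(A)$ has spectral radius $\lambda>1$. Then $A$ is strong shift equivalent over $\Z G$ to a $G$-primitive matrix if and only if it satisfies C2, C3 and \\
C0. The number $\lambda$ is a simple root of the characteristic polynomial of $\eps(A)$, and all other roots have smaller absolute value.
\end{theorem}

\subsection{The proofs}

\begin{lemma} \label{necessary}
The conditions in theorems \ref{main1} and \ref{main2} are necessary.
\end{lemma}

\noindent{\bf Proof:} All the conditions are invariant under strong shift equivalence, so we may assume that $A$ is $G$-primitive. Then C1 holds because conjugate shifts have shift equivalent matrices \cite{LM}, and C3 holds by lemma \ref{integral}. The image of $A$ in the regular representation is a primitive real matrix. Its spectrum is the union of the spectra of the matrices $\rho(A)$, and a positive eigenvector of $\eps(A)$ gives a positive eigenvector of it. So C0 and C2 follow from the Perron--Frobenius theorem. \qed

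\medskip
\noindent{\bf Proof of theorem \ref{main1}:} Assume C1, C2 and C3. Let $m$ be the size of $A$. Increase the constant $\nu<\lambda$ of proposition \ref{base} so that it also exceeds the spectral radii in C2. Fix $r$ with $1/\lambda<r<1/\nu$. Let $N$ be a large integer, exceeding the periods of the prescribed orbits. The implied constants below do not depend on $N$.

\medskip
\noindent{\bf Step 1. The base.} Let $F$ be the series of proposition \ref{base}. By remark \ref{growth} we can choose $T\geq2N$ with $\sum_{k\geq T}F_kr^k\leq r^N$. Let $Q'$ be the graph which the proposition gives for this $T$. For large $N$ it has at least $m$ loops of length $N$ at $0$. Divide each of $m$ such loops into two edges by a new vertex, and call the resulting graph $Q$. Then $Q$ satisfies B1, B2 and B4, its series of first returns to $0$ is $F$, and
\begin{equation} \label{tail}
\|F-Q_{00}\|\leq(m+1)r^N.
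\end{equation}
The matrix $I-Q$ is obtained from $I_m\oplus(I-Q')$ by elementary operations, and $I-Q'$ has the same cokernel as $I-tC$. By C1 and lemma \ref{fitting} there are matrices $U$ and $V$ over $\Z[t]$, of determinant $1$, such that
\[
M=U\big((I-tA)\oplus I\big)V\qquad\text{satisfies}\qquad\eps(M)=I-Q.
\]
We have $M\sim I-tA$. Also $UV\equiv I\pmod t$ and $\ell(UV)=0$. So $M\equiv I\pmod t$ and $\ell(M)=\ell(I-tA)$.

\medskip
\noindent{\bf Step 2. The labels.} By C1 and lemma \ref{fitting} the powers of $\eps(A)$ and of $C$ have the same traces. So $\eps(L_n(A))$ is the number of orbits of least period $n$ in $\Sigma_C$. For $n<N$ these orbits are loops, by B1. By C3 and lemma \ref{integral} we can label them so that the sum of their classes is $L_n(A)$ and so that the prescribed orbits get the prescribed classes. Label the loops at $0$ of each length as evenly as possible, so that the numbers of uses of two elements of $G$ differ by at most one. Label all remaining edges by $1$. We obtain a matrix $P\geq0$ over $tR[t]$ with $\eps(P)=Q$. Since $\lambda r>1$, remark \ref{growth} shows that $P_{00}\geq4a_N$ when $N$ is large. So $P$ satisfies the hypotheses of proposition \ref{absorb}.

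Let $P^\circ$ be the matrix obtained by deleting $0$. Let $x$ and $y$ be the remaining parts of row $0$ and of column $0$. Nonnegative series have the same norm as their augmentations, so $I-P^\circ$ is invertible over $\cA$ by remark \ref{growth}. Put
\[
f=P_{00}+x(I-P^\circ)^{-1}y\in t^N\cA .
\]
There are unitriangular matrices $U_1$ and $V_1$ over $\cA$, congruent to $I$ modulo $t$ and independent of $P_{00}$, such that
\begin{equation} \label{schur}
I-P=U_1\big((1-f)\oplus(I-P^\circ)\big)V_1 .
\end{equation}
The even labelling gives $\|(1-u)P_{00}\|\leq|G|r^N/(1-r)$. The series $f-P_{00}$ is nonnegative with augmentation $F-Q_{00}$. So by (\ref{tail})
\begin{equation} \label{small}
\|(1-u)f\|=O(r^N).
\end{equation}

\medskip
\noindent{\bf Step 3. The logarithm.} Put $X=(I-P)^{-1}M$, a matrix over $R[[t]]$ with $\eps(X)=I$. Write $\ell(I-P^\circ)=\sum_k\tau^\circ_kt^k/k$. Here $\tau_k^\circ$ is the sum of the classes of the labels of the fixed points of $\sigma^k$ whose orbits avoid $0$. For $k<N$ we have $\tau^\circ_k=\tau(A^k)$, by (\ref{ghost}) and the choice of labels. For $k\geq N$ we have $\|\tau_k^\circ\|\leq c_1\nu^k$, by B2. By (\ref{schur}),
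\[
\ell(X)=\sum_{k\geq N}\frac{\tau(A^k)-\tau^\circ_k}{k}\,t^k-\ell(1-f).
\]
The central idempotent $1-u$ acts on $\RR[Conj(G)]$ by $z\mapsto z-\eps(z)[u]$. It fixes $\ell(X)$, because $\eps(X)=I$. Applying it to the last formula gives
\[
\ell(X)=\sum_{k\geq N}\frac{\tau((1-u)A^k)-(1-u)\tau^\circ_k}{k}\,t^k-\ell\big(1-(1-u)f\big).
\]
By C2 we have $\|(1-u)A^k\|=O(\nu^k)$. Together with (\ref{small}) this shows that $\ell(X)$ is divisible by $t^N$ and has norm $O((\nu r)^N)$.

For large $N$, part 2) of theorem \ref{logthm} gives $w\in1+t^N\cA$ with $\ell(w)=\ell(X)$ and $\|w-1\|=O((\nu r)^N)$. Note that the bounds in that statement do not depend on the size of $X$. Since $\log\eps(w)=-\eps(\ell(X))=0$, we have $\eps(w)=1$, and so $1-w=(1-u)(1-w)$. Put
\[
\delta=(1-f)(1-w)=\big(1-(1-u)f\big)(1-w).
\]
Then $\delta\in t^N\cA$ and $\eps(\delta)=0$. We now fix $N$ so large that $\|(1-u)f\|$, $\|w-1\|$ and $\|\delta\|$ are all less than $1$.

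Put $\widetilde P=P+\delta e_{00}$ and $\widetilde X=(I-\widetilde P)^{-1}M$. Formula (\ref{schur}) holds for $\widetilde P$ with $(1-f)w$ in place of $1-f$. Hence
\[
\ell(\widetilde X)=\ell(X)-\ell(w)=0.
\]
The same formula shows that $(1-u)(I-\widetilde P)$ is invertible over $(1-u)\cB$. So is $(1-u)M$, by C2 and the choice of $r$. Finally $u\widetilde X=uI$. Hence $\widetilde X$ is an invertible matrix over $\cB$, and therefore over $\cA$.

\medskip
\noindent{\bf Step 4. Return to polynomials.} By part 1) of theorem \ref{logthm} there are products $H_1,H_2,\ldots$ of elementary matrices over $R[t]$ such that $\widetilde XH_j$ tends to $I$. Applying $\eps$ shows that $\eps(H_j)$ tends to $I$. So we may replace $H_j$ by $H_j\eps(H_j)^{-1}$ and assume that $\eps(H_j)=I$. Define polynomial matrices $\Delta^{(j)}$ by
\[
I-P-\Delta^{(j)}=MH_j=(I-\widetilde P)\widetilde XH_j .
\]
Then $\eps(\Delta^{(j)})=0$, and $\Delta^{(j)}$ tends to $\delta e_{00}$. As the coefficients are integers, $\Delta^{(j)}$ is divisible by $t^N$ for large $j$. So proposition \ref{absorb} applies to $\Delta^{(j)}$ for large $j$. It gives a $G$-primitive matrix $B$ with
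\[
I-tB\sim MH_j\sim I-tA .
\]
The base of $B$ is conjugate to $\Sigma_Q$, hence to $\Sigma_C$, and the orbits of period less than $N$ have the Frobenius classes chosen in step 2. By theorem \ref{BS} the matrices $A$ and $B$ are strong shift equivalent. \qed

\medskip
To deduce theorem \ref{main2} we need a base. The quotient $1-f$ in the next proof, and its comparison with the series $D$, come from Kim, Ormes and Roush \cite{KOR}. Their theorem provides a matrix $C$ with the right determinant, whereas C1 asks for the right cokernel.

\begin{lemma} \label{existence}
Let $G$ be trivial. Let $A$ be an integral matrix of spectral radius $\lambda>1$ which satisfies C0 and C3. Then $I-tA\sim I-tC$ for a primitive integral matrix $C$.
\end{lemma}

\noindent{\bf Proof:} Choose $\nu<\lambda$ larger than $\sqrt\lambda$ and than the absolute values of the other eigenvalues of $A$. Let $N$ be large. Put $\kappa=(20N)^{1/N}$ and $r=\kappa/\lambda$. Then $\nu r\leq\theta$ for some $\theta<1$ independent of $N$. Let $d_1,\ldots,d_n$ be the list in which each $d<N$ occurs $L_d(A)$ times. We may assume that $n$ exceeds the size of $A$. Define $f$ and $D$ by
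\[
1-f=\frac{\det(I-tA)}{\prod_i(1-t^{d_i})},\qquad
D=\exp\Big(-\sum_{k\geq N}\frac{\lambda^kt^k}{k}\Big)=(1-\lambda t)\exp\Big(\sum_{k<N}\frac{\lambda^kt^k}{k}\Big).
\]
By (\ref{ghost}) we have $1-f=D\exp(-z)$, where $z$ is divisible by $t^N$ and its coefficient of $t^k$ is $O(\nu^k)$. So $\|z\|=O(\theta^N)$. Splitting the sum at $N/2$ gives
\[
\sum_{k<N}\frac{\kappa^k}{k}\leq\sqrt{20N}\,(1+\log N)+\frac{40N}{\log(20N)}=o(N).
\]
Hence $\|D\|\leq e^{o(N)}$, and $\|f-(1-D)\|<\frac14$ for large $N$. We fix such an $N$. The derivative of $1-D$ is $\lambda^Nt^{N-1}\exp(\sum_{k<N}\lambda^kt^k/k)$, so $1-D\geq0$. For $N\leq k<2N$ its coefficient of $t^k$ is $\lambda^k/k$, which is at least $10r^{-k}$.

Let $\widetilde P$ be the matrix over $\cA$, indexed by $0,\ldots,n$, whose nonzero entries are
\[
\widetilde P_{ii}=t^{d_i},\quad\widetilde P_{0i}=\widetilde P_{i0}=t^K\quad(i\geq1),\qquad
\widetilde P_{00}=f-\sum_i\frac{t^{2K}}{1-t^{d_i}}.
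\]
Here $K\geq N$ is so large that $\|\widetilde P_{00}-(1-D)\|<\frac12$. Delete from $\widetilde P_{00}$ its negative terms and all its terms of sufficiently high degree. This gives a polynomial matrix $P$ which satisfies the hypotheses of proposition \ref{absorb}, and $\widetilde P=P+\delta e_{00}$ with $\delta\in t^N\cA$ and $\|\delta\|<1$.

Let $M=(I-tA)\oplus I$ have size $n+1$. Then $\det(I-\widetilde P)=\det M$, and this is $1-\lambda t$ times a unit of $\cB$. So at $t=1/\lambda$ the column spaces of $M$ and of $I-\widetilde P$ are hyperplanes. A product of real elementary matrices takes the first to the second. Every real number is the value at $1/\lambda$ of a series in $t\Z[[t]]$ with bounded coefficients. Hence there is $Y\in E_{n+1}(\cA)$, congruent to $I$ modulo $t$, such that $YM$ and $I-\widetilde P$ have the same column space at $1/\lambda$. Consider
\[
X=(I-\widetilde P)^{-1}YM=\frac{\operatorname{adj}(I-\widetilde P)\,YM}{\det M}.
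\]
The numerator vanishes at $1/\lambda$. If $b\in\cB$ vanishes there, then $\|b/(1-\lambda t)\|\leq\|b\|/(\lambda r-1)$. So $X$ has entries in $\cB$. It also has integral coefficients, is congruent to $I$ modulo $t$, and has determinant $1$. Thus $X\in GL_{n+1}(\cA)$ and $\ell(X)=0$.

By theorem \ref{logthm} there is $E\in E_{n+1}(\Z[t])$ such that $YME$ is as close to $I-\widetilde P$ as we wish. Having fixed $E$, we can replace $Y$ by a nearby element of $E_{n+1}(\Z[t])$. The lemma now follows from proposition \ref{absorb}. \qed

\medskip
\noindent{\bf Proof of theorem \ref{main2}:} Assume C0, C2 and C3. Since $L_n(\eps(A))=\eps(L_n(A))$, lemma \ref{existence} applies to $\eps(A)$. It gives a primitive matrix $C$, of spectral radius $\lambda$, which satisfies C1. Now apply theorem \ref{main1}. \qed

\subsection{Some consequences}
The first two corollaries contain the answers to the questions of \cite{BS1} mentioned in the introduction. In them $B$ denotes a $G$-primitive matrix whose base has positive entropy. This is automatic unless $G$ is trivial and $B=(1)$.

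\begin{corollary} \label{nil}
Let $Z$ be a nilpotent matrix over $\Z G$. Then $B\oplus Z$ is strong shift equivalent over $\Z G$ to a $G$-primitive matrix whose base is conjugate to that of $B$.
\end{corollary}

\noindent{\bf Proof:} The matrix $I-t\eps(Z)$ is invertible over $\Z[t]$. Every $\rho(Z)$ is nilpotent, and hence $\tau(Z^n)=0$ for all $n\geq1$. So $B\oplus Z$ satisfies C1, C2 and C3 with $C=\eps(B)$. \qed

\begin{corollary}
Let $A$ be a square matrix over $\Z G$ with $\tau(A^n)=\tau(B^n)$ for all $n\geq1$. Then $A$ is strong shift equivalent over $\Z G$ to a $G$-primitive matrix.
\end{corollary}

\noindent{\bf Proof:} The conditions of theorem \ref{main2} depend only on the elements $\tau(A^n)$. \qed

\begin{remark}
The conjugate trace series $\sum_n\tau(B^n)t^n$ of $G$-primitive matrices are therefore exactly those of the matrices over $\Z G$ which satisfy C0, C2 and C3. For abelian $G$ this characterises the polynomials $\det(I-tB)$, because every element of $1+tR[t]$ has the form $\det(I-tA)$. The series $\sum_n\tr(B^n)t^n$ with coefficients in $\Z G$ is also considered in \cite{BS1}. For nonabelian $G$ it is not an invariant of the extension, and we have not treated it.
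\end{remark}

We end with an explicit case of theorem \ref{main1}.

\begin{corollary}
Let $C$ be a primitive integral matrix of spectral radius greater than $1$. Then $\Sigma_C$ has a $G$-extension with the same zeta function as $\Sigma_C$ if and only if $\det(I-tC)\equiv1\pmod{|G|}$ and
\[
\sum_{d\mid n}\mu(n/d)\,\tr(C^d)\;\#\{h\in G: h^{n/d}=g\}\geq0
\]
for all $n\geq1$ and all $g\in G$.
\end{corollary}

\noindent{\bf Proof:} The zeta function of the extension defined by $B$ is $\prod_\rho\det(I-t\rho(B))^{-\dim\rho}$. It equals that of the base exactly when $\rho(B)$ is nilpotent for all nontrivial irreducible $\rho$, that is, when $\tau(B^n)=\tr(C^n)[u]$ for all $n$. For any matrix with these traces, C3 is the stated system of inequalities.

Suppose that $B$ exists, and write $q=\det(I-tC)=\sum q_nt^n$. Assume that $|G|$ divides $q_1,\ldots,q_{n-1}$, and let $q'$ be the part of $q$ of degree below $n$. Then $w=1+u(q'-1)$ lies in $R[t]$, and
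\[
\ell((I-tB)w^{-1})=-[u]\log(q/q')\equiv-q_n[u]\,t^n\pmod{t^{n+1}}.
\]
By lemma \ref{witt} the element $q_n[u]$ is integral, so $|G|$ divides $q_n$. This proves the congruence.

Conversely assume the two conditions, and let $m$ be the size of $C$. Modulo its nilradical the ring $(\Z/|G|)[t]$ is a product of Euclidean rings, so its matrices of determinant $1$ are products of elementary matrices. Hence $I-tC\equiv E\pmod{|G|}$ for some $E\in E_m(\Z[t])$. After multiplying $E$ by $E(0)^{-1}$ we may assume that $E(0)=I$. Put $M_0=(I-tC)E^{-1}$. Then $u(I-M_0)$ is a matrix over $tR[t]$. Let $A=(u(I-M_0))^\sharp$. We have $I-t\eps(A)\sim M_0\sim I-tC$, and $\det(I-t\rho(A))=1$ for every nontrivial irreducible $\rho$. So $A$ satisfies C1, C2 and C3, and theorem \ref{main1} gives the extension. \qed

\end{document}
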